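\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dilations and fullness of three-parameter Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dilation theorem for completely positive semigroups that arise from a finite subset of a lattice through extension by zero, and use it to encode commuting-operator correlations in triples of commuting Markov maps on a matrix algebra. As applications, we answer two questions of Shalit and Skeide: there is a Markov semigroup over $\N^3$ that has a dilation but no full dilation, and there is a CP-semigroup over $\N^3$ that has a dilation but no strong dilation.
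\end{abstract}

\maketitle

\section{Introduction}

Dilation theory for commuting operators took shape in three classical papers. B.~Sz.-Nagy showed that a contraction dilates to a unitary \cite{SzNagy}, T.~And\^o extended this to commuting pairs \cite{Ando}, and S.~Parrott found a commuting triple with no dilation \cite{Parrott}. There is a parallel theory in which contractions are replaced by completely positive maps on an algebra, and one looks for endomorphisms of a larger algebra that compress to the given maps in a corner.

For one parameter, such dilations were constructed by Bhat \cite{Bhat96}, Bhat and Skeide \cite{BhatSkeide}, and Muhly and Solel \cite{MuhlySolel}. The analogue of And\^o's theorem is due to Bhat for $\cB(H)$ \cite{Bhat98} and to Solel for von Neumann algebras \cite{Solel06}. All these constructions pass through a product system. As a result the dilation is \emph{full}, which for maps on $\cB(H)$ means that the endomorphisms act on some $\cB(K)$. For three parameters, Shalit and Solel \cite{ShalitSolel} and Shalit and Skeide \cite{SS11} found obstructions to minimal dilations.

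The most systematic account is the monograph of Shalit and Skeide \cite{SS23}. They distinguish dilations, strong dilations and full dilations, give examples with no strong dilation, and show that a Markov semigroup over $\N^d$ has a strict full dilation exactly when its subproduct system embeds into a product system. They single out two open problems. \emph{Is there a CP-semigroup that has a dilation but no strong dilation? Is there a Markov semigroup that has a dilation but no full dilation?} To our knowledge neither has been answered. The difficulty in both is that one has to construct a dilation in a situation where the subproduct system does not embed into a product system, so the usual method is unavailable.

Our starting point is an idea of Laca and B.~Li \cite{LacaLi}. They observed that a representation of a submonoid closed under factorization remains multiplicative when extended by zero, and that the extension can be dilated once a Brehmer-type inequality is checked. We apply this to a box in $\N^3$ with one vertex removed. A product system over the remaining vertices is easy to write down from a pair of commuting unitaries. Suitable representations of it extend by zero across the missing vertex, and the dilation then places a von Neumann algebra at that vertex. We show that this algebra cannot always be of type~I. The distinction between dilations and full dilations thus reflects the distinction between commuting-operator and tensor-product models in quantum information theory.

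Section~\ref{sec:prelim} collects the definitions. In Section~\ref{sec:main} we prove the dilation theorem, Theorem~\ref{thm:diln}. We then associate to any finite correlation datum three commuting Markov maps on a matrix algebra, and show in Theorem~\ref{thm:main} that they have a dilation if and only if the datum has a commuting-operator realization.

In Section~\ref{sec:app} we answer both questions affirmatively. Theorem~\ref{thm:semifinite} gives an explicit Markov semigroup over $\N^3$ that has a normal dilation, but none on a semifinite von Neumann algebra, and hence no strict full dilation. Theorem~\ref{thm:wep} gives one that has a normal dilation but no dilation on any C*-algebra with the weak expectation property, so that even non-strict full dilations are excluded. This is the only result here that uses the negative solution of Connes' embedding problem \cite{MIP}. Finally, Theorem~\ref{thm:strong} gives a CP-semigroup over $\N^3$ with a dilation but no strong dilation. All three examples act on matrix algebras, and three is the least possible number of parameters.

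\section{Preliminaries on CP-semigroups and dilations}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, and $e_1,\dots,e_d$ for the generators of $\N^d$. For $t\in\N^d$, $|t|$ is the sum of the coordinates, and $[u,z]=\{v\in\N^d: u\le v\le z\}$. Inner products are linear in the second variable, and $gh^*$ is the rank-one operator $f\mapsto\ip hf g$.

A \emph{CP-semigroup} on a unital C*-algebra $B$ is a family $(T_t)_{t\in\N^d}$ of contractive completely positive maps with $T_0=\mathrm{id}$ and $T_sT_t=T_{s+t}$. It is \emph{Markov} if every $T_t$ is unital. The following terminology is that of \cite{SS23}.

\begin{definition}
A \emph{dilation} of $T$ \emph{on $A$} consists of a unital C*-algebra $A$, a semigroup $(\theta_t)_{t\in\N^d}$ of $*$-endomorphisms of $A$, not necessarily unital, and a projection $p\in A$ such that
\[
pAp=B\qquad\text{and}\qquad p\theta_t(b)p=T_t(b)\quad(b\in B).
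\]
It is \emph{strong} if $p\theta_t(a)p=T_t(pap)$ for all $a\in A$. It is \emph{normal} if $A$ is a von Neumann algebra and each $\theta_t$ is normal. It is \emph{full} if $A$ is the algebra of adjointable operators on a Hilbert $B$-module and $p=\xi\xi^*$ for a unit vector $\xi$.
\end{definition}

If $B$ is a matrix algebra, then a full dilation has $A\cong\cB(K)$ for a Hilbert space $K$, and its endomorphisms are strict exactly when they are normal.

A CP-semigroup $T$ on $B$ has a Markov unitalization $\widetilde T$ on $B\oplus\C$, given by
\[
\widetilde T_t(b,\lambda)=\big(T_t(b)+\lambda(1-T_t(1)),\,\lambda\big).
\]
When $B=\cB(H)$, we also get a Markov semigroup $\widehat T$ on $\cB(H\oplus\C)$: for $t\neq0$, compress to $\cB(H)\oplus\C$ and then apply $\widetilde T_t$. The next lemma is essentially contained in \cite{SS11,SS23}.

\begin{lemma}\label{lem:unital}
\begin{enumerate}
\item Every dilation of a Markov semigroup is strong.
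\item If $T$ has a strong dilation, then $\widetilde T$ has a dilation.
\item If $B=\cB(H)$ and $\widehat T$ has a dilation on $A$, then $T$ has a strong dilation on a corner of $A$. The latter is normal if the former is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $p\theta_t(p)p=p$ we get $\theta_t(p)p=p$, so $p\theta_t(a)p=p\theta_t(pap)p$.

(2) On $A\oplus\C$ use the endomorphisms $(a,\lambda)\mapsto(\theta_t(a)+\lambda(1-\theta_t(1)),\lambda)$ and the projection $(p,1)$. This is a dilation because $p\theta_t(1)p=T_t(p)$.

(3) Let $p$ and $q$ be the projections onto $H$ and $\C$. Since $q\theta_t(q)q=q$, we have $\theta_t(q)\ge q$ and $\theta_t(1-q)\le 1-q$. Thus $(1-q)A(1-q)$ is invariant. For $a$ in this corner, (1) gives $p\theta_t(a)p=p\widehat T_t(pap)p=T_t(pap)$.
\end{proof}

Suppose that $B$ is finite dimensional and $(A,\theta,p)$ is a dilation. If $q\in B$ is a minimal projection, then $qAq=\C q$, so $Aq$ is a Hilbert space with $\alpha^*\alpha'=\ip\alpha{\alpha'}q$. If $q'\in B$ is also minimal, put
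\[
\alpha*\beta=\theta_t(\beta)\alpha\in Aq\qquad\big(\alpha\in\theta_t(q')Aq,\ \beta\in Aq'\big).
\]
This is the product in the superproduct system of \cite{SS23}. It is associative, and since $\theta_t(q')\alpha=\alpha$,
\begin{equation}\label{eq:star}
\ip{\alpha*\beta}{\alpha'*\beta'}=\ip\alpha{\alpha'}\ip\beta{\beta'}.
\end{equation}

We also need a variant of the unitary correlations of Harris and Paulsen \cite{HarrisPaulsen}. Let $f_0,\dots,f_{n-1}$ be the standard basis of $\C^n$.

\begin{definition}
A \emph{correlation datum} $D$ consists of a finite-dimensional Hilbert space $\Psi$, unit vectors $\psi,\psi'\in\Psi$, and isometries
\[
x:\C^n\to\Psi\otimes\C^n,\quad xf_j=\sum_i x_{ij}\otimes f_i,\qquad\quad y:\C^n\to\C^n\otimes\Psi,\quad yf_l=\sum_k f_k\otimes y_{kl},
\]
with $xf_0=\psi\otimes f_0$ and $yf_0=f_0\otimes\psi'$. A \emph{realization} of $D$ on a unital C*-algebra $A$ is a unital representation $\pi$ of $A$ on a Hilbert space $L\supset\Psi$ such that
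\begin{enumerate}
\item[(R1)] there is a contraction $(a_{ij})\in M_n(A)$ with $\pi(a_{ij})\psi=x_{ij}$ for all $i,j$;
\item[(R2)] $\sum_k\ip{y_{kl}}{\pi(a)y_{kl'}}=\delta_{ll'}\ip{\psi'}{\pi(a)\psi'}$ for all $a\in A$ and all $l,l'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:real}
Condition \textup{(R2)} holds if and only if there is a contraction $(V_{kl})\in M_n(\pi(A)')$ with $V_{kl}\psi'=y_{kl}$. If $D$ has a realization, then there are a Hilbert space $L\supset\Psi$ and unitaries $U$ on $L\otimes\C^n$ and $V$ on $\C^n\otimes L$ such that $1\otimes U$ commutes with $V\otimes1$ and
\[
U(\psi\otimes f)=xf,\qquad V(f\otimes\psi')=yf\qquad(f\in\C^n).
\]
\end{lemma}

\begin{proof}
Under (R2), the map $f_l\otimes\pi(a)\psi'\mapsto\sum_kf_k\otimes\pi(a)y_{kl}$ preserves inner products. It extends to a partial isometry commuting with $1\otimes\pi(A)$. Conversely, a contraction $V$ as stated is isometric on $\C^n\otimes\psi'$. So $V^*V$ fixes these vectors, and (R2) follows.

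Any contraction $c$ in a unital C*-algebra is the upper left entry of the unitary
\begin{equation}\label{eq:halmos}
\begin{bmatrix}c&(1-cc^*)^{1/2}\\(1-c^*c)^{1/2}&-c^*\end{bmatrix},
\end{equation}
and this unitary agrees with $c$ on vectors where $c$ is isometric. Replace $L$ by $L\otimes\C^2\otimes\C^2$, and apply \eqref{eq:halmos} to $(\pi(a_{ij}))$ using the first copy of $\C^2$ and to $(V_{kl})$ using the second. The entries of the two resulting unitaries commute.
\end{proof}

\section{Main Results}\label{sec:main}

Let $\Lambda=[0,\tau]$ be a box in $\N^d$, and let $\Pi\subset\Lambda$ be a subset containing $0$.

\begin{definition}
A \emph{product system} over $\Pi$ is a family of nonzero Hilbert spaces $E(u,v)$, for $u\le v$ in $\Pi$, with $E(u,u)=\C$ and with associative unitary identifications $E(u,v)\otimes E(v,z)=E(u,z)$, the obvious ones when $v\in\{u,z\}$. A \emph{representation} is a family of Hilbert spaces $H_u$ and contractions $\gamma_{u,v}:H_u\to E(u,v)\otimes H_v$ with
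\[
\gamma_{u,u}=1,\qquad(1\otimes\gamma_{v,z})\gamma_{u,v}=\gamma_{u,z}.
\]
It is \emph{closed under factorization} if $\gamma_{u,z}\ne0$ implies $[u,z]\subset\Pi$. Its \emph{extension by zero} is the family of maps on $B=\bigoplus_{u\in\Pi}\cB(H_u)$ given by
\[
T_t(b)_u=\begin{cases}\gamma_{u,u+t}^*(1\otimes b_{u+t})\gamma_{u,u+t}&\text{if }u+t\in\Pi,\\0&\text{otherwise.}\end{cases}
\]
\end{definition}

The following theorem is modelled on the dilation theorem of \cite{LacaLi}. Condition \eqref{eq:Z} is Brehmer's \cite{Brehmer}, as used for product systems in \cite{Solel08} and for right-LCM monoids in \cite{BLi}. The isometries $J_u$ in the proof are Poisson kernels in the sense of \cite{Popescu}. The point is that the product system is not assumed to extend to $\Lambda$.

\begin{theorem}\label{thm:diln}
Let $\gamma$ be a representation of a product system over $\Pi$ that is closed under factorization. Then its extension by zero $T$ is a CP-semigroup. If
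\begin{equation}\label{eq:Z}
Z:=(\mathrm{id}-T_{e_1})\cdots(\mathrm{id}-T_{e_d})(1)\ge0,
\end{equation}
then $T$ has a strong normal dilation.
\end{theorem}

\begin{proof}
The identity $T_s(T_t(b))_u=T_{s+t}(b)_u$ is clear unless $u+s\notin\Pi$ and $u+s+t\in\Pi$. In that case the left side is zero by definition, and the right side is zero because $[u,u+s+t]\not\subset\Pi$.

Only finitely many $T_t$ are nonzero, so $\sum_tT_t(Z)=1$ by telescoping. Hence, for $u\in\Pi$,
\[
J_u:H_u\to K_u:=\bigoplus_{z\in\Pi,\ z\ge u}E(u,z)\otimes H_z,\qquad J_uh=\big((1\otimes Z_z^{1/2})\gamma_{u,z}h\big)_z,
\]
is an isometry. For $u\le v$ in $\Pi$, the summands of $K_u$ with $z\ge v$ form the subspace $E(u,v)\otimes K_v$. The component of $J_uh$ in this subspace is $(1\otimes J_v)\gamma_{u,v}h$. For $a\in\cB(K_v)$, let $\iota_{u,v}(a)$ be $1\otimes a$ on this subspace and zero on its complement. The maps $\iota_{u,v}$ are injective normal homomorphisms with $\iota_{u,v}\iota_{v,z}=\iota_{u,z}$, and
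\begin{equation}\label{eq:compress}
J_u^*\iota_{u,v}(a)J_u=\gamma_{u,v}^*(1\otimes J_v^*aJ_v)\gamma_{u,v}.
\end{equation}

Use $\iota_{0,u}$ to regard $\cB(K_u)$ as a subalgebra of $\cB(K_0)$. For $w\in\Lambda$, let $A_w$ be the weakly closed $*$-algebra generated by the $\cB(K_z)$ with $z\in\Pi$ and $z\ge w$. These algebras decrease as $w$ increases, and $A_u=\cB(K_u)$ for $u\in\Pi$. Put
\[
A=\bigoplus_{w\in\Lambda}A_w,\qquad\theta_t(a)_w=\begin{cases}a_{w+t}&\text{if }w+t\in\Lambda,\\0&\text{otherwise.}\end{cases}
\]
Since $\Lambda$ is a box, $\theta$ is a semigroup of normal endomorphisms. Let $p_u=J_uJ_u^*$ for $u\in\Pi$ and $p_w=0$ for $w\notin\Pi$. Then $pAp=B$.

It remains to compare the $u$-components of $p\theta_t(a)p$ and $T_t(pap)$ for $u\in\Pi$. If $u+t\in\Pi$, they agree by \eqref{eq:compress}. If $u+t\notin\Lambda$, both vanish. Suppose that $w=u+t\in\Lambda\setminus\Pi$. As an operator on $K_u$, the element $a_w$ is supported on the summands with $z\ge w$. For these $z$ we have $w\in[u,z]$, so $\gamma_{u,z}=0$. Thus $a_wJ_u=0$, and again both components vanish.
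\end{proof}

The next proposition lets us pass from a direct sum of matrix algebras to a single one.

\begin{proposition}\label{prop:pinch}
Let $H=\bigoplus_vH_v$ be finite dimensional, let $B=\bigoplus_v\cB(H_v)$, and let $\mathbb E:\cB(H)\to B$ be compression to the diagonal blocks. If a Markov semigroup $T$ on $B$ has a dilation, then the Markov semigroup on $\cB(H)$ given by $T_t\circ\mathbb E$ for $t\ne0$ has a normal dilation by unital endomorphisms.
\end{proposition}

\begin{proof}
Let $(A,\theta,p)$ be a dilation of $T$. Fix unit vectors $\Omega_v\in H_v$, put $q_v=\Omega_v\Omega_v^*$, and identify $h\in H_v$ with $h\Omega_v^*\in Aq_v$. Note that $q_wAq_v=0$ for $v\ne w$.

Call an element of $\theta_t(q_w)Aq_v$, with $t\neq0$, a \emph{letter} of degree $t$ from $v$ to $w$. Call an element of $Aq_v$ a \emph{terminal letter} from $v$. These Hilbert spaces are regarded as mutually orthogonal. A \emph{word} is an elementary tensor of letters in which only the last may be terminal, and in which each letter ends at an index different from the one where the next begins. Let $F_t$ be the Hilbert space spanned by the words of total degree $t$ without a terminal letter, with $F_0=\C$. Let $K\supset H$ be the Hilbert space spanned by the words that end in a terminal letter.

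Multiply words by concatenation, except that when the letters $\alpha,\beta$ at the junction meet at the same index they are replaced by $\alpha*\beta$. This product is associative. Let $\ell(\alpha):K\to K$ be left multiplication by a nonterminal letter $\alpha$, and let $\rho_t(h):F_t\to K$ be right multiplication by $h\in H_w$. Each sends words of distinct types to words of distinct types, so by \eqref{eq:star} each is a multiple of an isometry. For a word $\omega\otimes\beta$ with $\omega\in F_r$ and $\beta$ terminal,
\begin{equation}\label{eq:adj}
\rho_t(h)^*(\omega\otimes\beta)=\begin{cases}\omega\cdot\big(\theta_{t-r}(h)^*\beta\big)&\text{if }r\le t,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $\theta_{t-r}(h)^*\beta$ is a letter of degree $t-r$ if $r\ne t$, and stands for the scalar $\ip h\beta$ if $r=t$.

Extend $\rho_t$ linearly to $H$. By \eqref{eq:adj}, $\rho_t(h)^*\rho_t(g)=\ip hg1$, so $\pi_t(gh^*)=\rho_t(g)\rho_t(h)^*$ defines a representation $\pi_t$ of $\cB(H)$ on $K$. If $\alpha$ has degree $s$ and $\zeta\in K$, then
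\[
\rho_{s+t}(h)^*(\alpha\cdot\zeta)=\alpha\cdot\rho_t(h)^*\zeta.
\]
This is immediate from \eqref{eq:adj} unless $\zeta=\beta$ is a terminal letter that merges with $\alpha$. In that case it is the identity $\theta_{s+t}(h)^*\theta_s(\beta)\alpha=\theta_s(\theta_t(h)^*\beta)\alpha$. Together with associativity, this gives
\begin{equation}\label{eq:inter}
\pi_{s+t}(b)\ell(\alpha)=\ell(\alpha)\pi_t(b)\qquad(b\in\cB(H)).
\end{equation}
For $t\ne0$ and $f,f',g,h$ in individual blocks of $H$, \eqref{eq:adj} also gives
\begin{equation}\label{eq:pinch}
\ip f{\pi_t(gh^*)f'}=\ip{\theta_t(g)^*f}{\theta_t(h)^*f'}_{F_t}=\ip f{T_t(\mathbb E(gh^*))f'}.
\end{equation}

Let $M$ consist of the bounded families $(m_r)_{r\in\N^d}$ in $\cB(K)$ such that
\[
m_{r+s}\ell(\alpha)=\ell(\alpha)m_r\quad\text{and}\quad m_{r+s}^*\ell(\alpha)=\ell(\alpha)m_r^*
\]
for all $r$ and all letters $\alpha$ of any degree $s$. This is a von Neumann algebra, and the shifts $(m_r)_r\mapsto(m_{r+t})_r$ form a semigroup of normal unital endomorphisms of it. By \eqref{eq:inter}, $\pi(b)=(\pi_r(b))_r$ embeds $\cB(H)$ in $M$.

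Given $m\in M$, let $b$ be the compression of $m_0$ to $H$, and put $m'=\pi(1)m\pi(1)-\pi(b)$. Then $m'_0=0$. The range of $\pi_r(1)$ is spanned by vectors $\ell(\alpha_1)\cdots\ell(\alpha_k)h$ of total degree $r$, and $m'_r$ sends such a vector to $\ell(\alpha_1)\cdots\ell(\alpha_k)m_0'h=0$. Hence $m'=0$, that is, $\pi(1)m\pi(1)=\pi(b)$. So $\pi(1)M\pi(1)=\pi(\cB(H))$, and by \eqref{eq:pinch} the shifts compress to $T_t\circ\mathbb E$.
\end{proof}

For the rest of this section, fix a correlation datum $D$ and take $\Lambda=\{0,1\}\times\{0,1\}\times\{0,1,2\}$. Name the vertices
\[
P_c=(0,0,c),\quad R_c=(0,1,c),\quad W_c=(1,0,c),\quad Q_c=(1,1,c),\qquad c=0,1,2,
\]
and let $\Pi=\Lambda\setminus\{W_1\}$. Define an order-preserving height function on $\Pi$ by
\[
\begin{array}{c|c|c|c|c}
u&P_0&R_0,\ W_0,\ P_1,\ R_1,\ P_2,\ R_2&Q_0,\ Q_1,\ W_2&Q_2\\\hline
\hgt(u)&0&1&2&3
\end{array}
\]
For a Hilbert space $L$, consider the three legs $L_1=\C^n$, $L_2=L$, $L_3=\C^n$. For $u\le v$ in $\Pi$ put
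\[
L(u,v)=\bigotimes_{\hgt(u)<i\le\hgt(v)}L_i,
\]
so that $L(u,v)\otimes L(v,z)=L(u,z)$.

A \emph{cell} is an interval $[u,z]\subset\Pi$ with $z-u\in\{0,1\}^3$. Subintervals of cells are cells. The cells are the vertices and edges of $\Pi$ together with six squares: the four vertical squares $[P_0,R_1]$, $[P_1,R_2]$, $[R_0,Q_1]$, $[R_1,Q_2]$, and the two horizontal squares $[P_0,Q_0]$, $[P_2,Q_2]$. For a cell put $X(u,z)=\Psi(u,z)$, with two exceptions:
\[
X(P_0,Q_0)=y(\C^n)\subset\C^n\otimes\Psi,\qquad X(P_2,Q_2)=x(\C^n)\subset\Psi\otimes\C^n.
\]
For $v$ in a cell $[u,z]$, let $\sigma_{u,v,z}:X(u,z)\to X(u,v)\otimes X(v,z)$ be the inclusion, again with two exceptions:
\begin{equation}\label{eq:sigma}
\sigma_{P_0,W_0,Q_0}(yf)=f\otimes\psi',\qquad\sigma_{P_2,W_2,Q_2}(xf)=\psi\otimes f.
\end{equation}
All these maps are isometries.

We turn this into a CP-semigroup by the Fock space construction of \cite{ShalitSolel}. Put $\varepsilon=1/4$ and
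\[
H_u=\bigoplus_{[u,z]\text{ a cell}}X(u,z),\qquad H=\bigoplus_{u\in\Pi}H_u.
\]
For a cell $[u,v]$, let $\gamma_{u,v}:H_u\to X(u,v)\otimes H_v$ be $\varepsilon^{|v-u|}\sigma_{u,v,z}$ on the summands $X(u,z)$ with $z\ge v$, and zero on the others. If $[u,v]$ and $[v,z]$ are cells, then
\begin{equation}\label{eq:gamma}
(1\otimes\gamma_{v,z})\gamma_{u,v}=\begin{cases}(\sigma_{u,v,z}\otimes1)\gamma_{u,z}&\text{if }[u,z]\text{ is a cell},\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, we may assume that $u\ne v\ne z$. The left side vanishes on $X(u,z')$ unless $z'\ge z$. This forces $[u,z]$ to be a square and $z'=z$, and then both sides equal $\varepsilon^2\sigma_{u,v,z}$.

Define $T^0$ on $B^0=\bigoplus_u\cB(H_u)$ by $T^0_t(b)_u=\gamma_{u,u+t}^*(1\otimes b_{u+t})\gamma_{u,u+t}$ if $[u,u+t]$ is a cell, and by zero otherwise. By \eqref{eq:gamma} this is a CP-semigroup. Let $T^D$ be the CP-semigroup on the matrix algebra $\cB(H)$ with $T^D_t=T^0_t\circ\mathbb E$ for $t\ne0$, and let $\widehat T^D$ be the associated Markov semigroup on $\cB(H\oplus\C)$. Since $\|T^D_t\|\le\varepsilon^{2|t|}$, and $T^D_t=0$ unless $t$ is the degree of a cell,
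\begin{equation}\label{eq:small}
\sum_{t\neq0}\|T^D_t\|\le3\varepsilon^2+3\varepsilon^4<\tfrac14.
\end{equation}

Let $\Omega_u$ be the unit vector $1\in X(u,u)\subset H_u$. Put $q_u=\Omega_u\Omega_u^*$, and $|\xi\rangle=\xi\Omega_u^*$ for $\xi\in H_u$. For a cell $[u,v]$, the operator $T^D_{v-u}(q_v)$ is $\varepsilon^{2|v-u|}$ times the projection onto $X(u,v)$.

\begin{lemma}\label{lem:square}
Let $(A,\theta,p)$ be a strong dilation of $T^D$. For a cell $[u,v]$ and $\xi\in X(u,v)$, put
\[
[\xi]=\varepsilon^{-|v-u|}\,\theta_{v-u}(q_v)\,|\xi\rangle\in\theta_{v-u}(q_v)Aq_u.
\]
Then $\xi\mapsto[\xi]$ is an isometry. If $[u,z]$ is a square, $u<v<z$, and $\sigma_{u,v,z}(\xi)=\sum_j\xi_j\otimes\eta_j$, then $[\xi]=\sum_j[\xi_j]*[\eta_j]$.
\end{lemma}

\begin{proof}
The first claim follows from the description of $T^D_{v-u}(q_v)$. For the second, put $s=v-u$ and $t=z-v$, and take $\xi'\in X(u,v)$ and $\eta'\in X(v,z)$. Since the dilation is strong,
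\begin{align*}
[\xi]^*([\xi']*[\eta'])&=\varepsilon^{-4}\,|\xi\rangle^*\,\theta_s\big(\theta_t(q_z)|\eta'\rangle\big)\,|\xi'\rangle
=\varepsilon^{-4}\,|\xi\rangle^*\,T^D_s\big(T^D_t(q_z)|\eta'\rangle\big)\,|\xi'\rangle\\
&=\varepsilon^{-2}\ip{\gamma_{u,v}\xi}{(1\otimes|\eta'\rangle)\gamma_{u,v}\xi'}\,q_u
=\ip{\sigma_{u,v,z}\xi}{\xi'\otimes\eta'}\,q_u.
\end{align*}
Thus $[\xi]$ and $\sum_j[\xi_j]*[\eta_j]$ have inner product $\|\xi\|^2$. Both have norm $\|\xi\|$, by \eqref{eq:star}, so they are equal.
\end{proof}

\begin{theorem}\label{thm:main}
For a correlation datum $D$ the following are equivalent:
\begin{enumerate}
\item $D$ has a realization;
\item $\widehat T^D$ has a normal dilation by unital endomorphisms;
\item $\widehat T^D$ has a dilation;
\item $T^D$ has a strong dilation.
\end{enumerate}
Moreover, if $\widehat T^D$ has a dilation on $A$, then $D$ has a realization on a corner of $A$. If the dilation is normal, the realization can be taken to be a normal representation.
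\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Take $L$, $U$ and $V$ from Lemma~\ref{lem:real}, and put $E(u,v)=L(u,v)$. For $u<v<z$ in $\Pi$, define the product $E(u,v)\otimes E(v,z)\to E(u,z)$ to be
\[
V\text{ on legs }1,2\ \text{ if }v=W_0,\qquad U\text{ on legs }2,3\ \text{ if }v=W_2,\qquad\text{the identity otherwise.}
\]
This makes sense. If $v=W_0$, then $\hgt(u)=0$ and $\hgt(z)\ge2$. If $v=W_2$, then $\hgt(u)\le1$ and $\hgt(z)=3$. For a chain $u<v<v'<z$, the two ways of multiplying apply the unitaries attached to $v$ and $v'$ in opposite orders. These unitaries commute, so $E$ is a product system over $\Pi$.

For each cell, $X(u,z)\subset E(u,z)$. By \eqref{eq:sigma} and Lemma~\ref{lem:real}, this inclusion equals $\sigma_{u,v,z}$ followed by the product. Set $\gamma_{u,v}=0$ when $[u,v]$ is not a cell. Then \eqref{eq:gamma} says that $\gamma$ is a representation of $E$. It is closed under factorization, and its extension by zero is $T^0$. By \eqref{eq:small}, $Z\ge1-\frac14>0$.

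Theorem~\ref{thm:diln} now gives a strong dilation of $T^0$, and Lemma~\ref{lem:unital}(2) gives a dilation of its unitalization on $B^0\oplus\C$. Applying Proposition~\ref{prop:pinch} to this unitalization yields (2).

The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) is Lemma~\ref{lem:unital}(3).

(4)$\Rightarrow$(1). Let $(A,\theta,p)$ be a strong dilation of $T^D$. For a path $u_0,\dots,u_k$ along edges of $\Pi$, the tensor product of the edge spaces is $\Psi(u_0,u_k)$. The formula $\xi_1\otimes\dots\otimes\xi_k\mapsto[\xi_1]*\dots*[\xi_k]$ therefore defines an isometry
\[
\Psi(u_0,u_k)\to Aq_{u_0},\qquad\xi\mapsto[\xi]_{u_0\dots u_k}.
\]
By Lemma~\ref{lem:square}, this isometry does not change when the path is moved across a vertical square. Moving it across two vertical squares and then a horizontal one, we obtain
\begin{align}
[xf]_{P_1R_1Q_1Q_2}&=[xf]_{P_1R_1R_2Q_2}=[xf]_{P_1P_2R_2Q_2}=[\psi\otimes f]_{P_1P_2W_2Q_2},\label{eq:upper}\\
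[yf]_{P_0P_1R_1Q_1}&=[yf]_{P_0R_0R_1Q_1}=[yf]_{P_0R_0Q_0Q_1}=[f\otimes\psi']_{P_0W_0Q_0Q_1}.\label{eq:lower}
\end{align}
Let $L=\theta_{e_1}(1)Aq_{P_1}$, and let $\pi(a)$ be left multiplication by $\theta_{e_1}(a)$ on $L$. Regard $\Psi$ as a subspace of $L$ through $\xi\mapsto[\xi]_{P_1R_1Q_1}$. We show that $\pi$ is a realization.

For (R1), put
\[
c_i=\theta_{e_2}([f_i]_{Q_1Q_2}),\qquad b_j=\theta_{e_3}([f_j]_{W_2Q_2}),\qquad\phi=[\psi]_{P_1P_2W_2}\in L.
\]
Then $c_i^*c_{i'}=\delta_{ii'}\theta_{e_2}(q_{Q_1})$ and $b_j^*b_{j'}=\delta_{jj'}\theta_{e_3}(q_{W_2})$, so the rows $(c_i)$ and $(b_j)$ are contractions. Moreover, $\pi(c_i^*c_i)$ fixes $\Psi$ and $\pi(b_j^*b_j)$ fixes $\phi$. With $f=f_j$, equation \eqref{eq:upper} reads
\[
\sum_i\pi(c_i)x_{ij}=\pi(b_j)\phi.
\]
Hence $x_{ij}=\pi(c_i^*b_j)\phi$. The case $j=0$ is $\pi(c_0)\psi=\pi(b_0)\phi$, which gives $\phi=\pi(b_0^*c_0)\psi$. So the contraction $(a_{ij})=(c_i^*b_jb_0^*c_0)$ satisfies (R1).

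For (R2), put $\chi=[\psi']_{W_0Q_0Q_1}\in Aq_{W_0}$. With $f=f_l$, equation \eqref{eq:lower} says that the two expressions
\[
\zeta_l:=\sum_k\theta_{e_3}(y_{kl})\,[f_k]_{P_0P_1}=\theta_{e_1}(\chi)\,[f_l]_{P_0W_0}
\]
are equal. Compute $\zeta_l^*\,\theta_{e_1+e_3}(a)\,\zeta_{l'}$ from each of them, using that $y_{kl}^*\theta_{e_1}(a)y_{k'l'}\in\C q_{P_1}$ and $\chi^*\theta_{e_3}(a)\chi\in\C q_{W_0}$. This gives
\[
\sum_k\ip{y_{kl}}{\pi(a)y_{kl'}}=\delta_{ll'}\ip\chi{\theta_{e_3}(a)\chi}\qquad(a\in A).
\]
The case $l=l'=0$ shows that $\ip\chi{\theta_{e_3}(a)\chi}=\ip{\psi'}{\pi(a)\psi'}$, and (R2) follows.

The realization just constructed is on the algebra of the strong dilation, and it is normal when the dilation is. With Lemma~\ref{lem:unital}(3), this proves the last assertion.
\end{proof}

\section{Applications}\label{sec:app}

In the data below, $x_{00}=\psi$ and $y_{00}=\psi'$, and all entries that are not listed are zero.

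\subsection{Full dilations}
Our first datum is a form of embezzlement of entanglement \cite{vDH}. Cleve, Liu and Paulsen showed that exact embezzlement is possible with commuting operators but not with tensor products \cite{CLP}, and its connection with type~III algebras is developed in \cite{LSWW}. We give a direct argument.

\begin{theorem}\label{thm:semifinite}
There is a Markov semigroup over $\N^3$ on a matrix algebra that has a normal dilation by unital endomorphisms, but has no normal dilation on a semifinite von Neumann algebra. In particular, it has no strict full dilation.
\end{theorem}

\begin{proof}
Let $n=3$, let $\Psi$ have orthonormal basis $\psi,\psi_1,\psi_2,\psi_3$, and let $D$ be given by $\psi'=\psi$ and
\[
x_{11}=\psi_1,\quad x_{12}=\psi_2,\qquad y_{11}=\tfrac1{\sqrt2}\psi_1,\quad y_{21}=\tfrac1{\sqrt2}\psi_2,\quad y_{22}=\psi_3.
\]
Let $s_1,s_2$ generate the Cuntz algebra $\mathcal O_2$, and let $\varphi$ be the state with $\varphi(s_\mu s_\nu^*)=\delta_{\mu\nu}2^{-|\mu|}$. Checking on monomials shows that $\varphi(a)=\frac12\sum_k\varphi(s_k^*as_k)$. Let $\pi$ be the sum of two copies of the GNS representation, with cyclic vectors $\psi$ and $\psi_3$, and put $\psi_k=\pi(s_k)\psi$ for $k=1,2$. These four vectors are orthonormal. Condition (R1) holds with $a_{00}=1$, $a_{11}=s_1$, $a_{12}=s_2$ and the other entries zero. Condition (R2) follows from the identity for $\varphi$ and the orthogonality of the two copies. By Theorem~\ref{thm:main}, $\widehat T^D$ has a normal dilation by unital endomorphisms.

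Suppose that $\widehat T^D$ had a normal dilation on a semifinite von Neumann algebra. Corners of semifinite algebras are semifinite, so $D$ would have a normal realization $\pi$ on a von Neumann algebra $A$ with a faithful normal semifinite trace. Let $\rho\in L^1(A)$ be the density of the state $\ip\psi{\pi(\cdot)\psi}$. By (R1), $(a_{11},a_{12})$ is a row contraction and $\psi_k=\pi(a_{1k})\psi$. Hence (R2) with $l=l'=1$ says that
\[
\rho=\tfrac12\big(a_{11}\rho a_{11}^*+a_{12}\rho a_{12}^*\big).
\]
We use generalized singular numbers \cite{FackKosaki}. They satisfy $\mu_s(c\rho c^*)\le\|c\|^2\mu_s(\rho)$ and $\mu_s(\rho\oplus\rho)=\mu_{s/2}(\rho)$, and $\int_0^\infty\mu_s(\rho)\,ds$ is the trace of $\rho$, which is $1$. Working in $M_2(A)$, we get $\mu_s(\rho)\le\frac12\mu_{s/2}(\rho)$, and so
\[
\int_0^r\mu_s(\rho)\,ds\le\int_0^{r/2}\mu_s(\rho)\,ds\qquad(r>0).
\]
Iterating shows that the left side is zero for every $r$, a contradiction.
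\end{proof}

To remove the normality assumption we use three known results. Let $g_1,\dots,g_m$ be the generators of the full group C*-algebra $C^*(\mathbb F_m)$.
\begin{itemize}
\item If $A$ has the weak expectation property (WEP), then $A\otimes_{\max}C^*(\mathbb F_m)=A\otimes_{\min}C^*(\mathbb F_m)$; see \cite{Kirchberg} or \cite[Chapter 13]{BrownOzawa}.
\item Connes' embedding problem has a positive answer if and only if the minimal and maximal norms of $\sum_{j,l}\alpha_{jl}\,g_j\otimes g_l$ agree for every $m$ and every scalar matrix $(\alpha_{jl})$ \cite[Theorem 29]{Ozawa}.
\item Connes' embedding problem has a negative answer \cite{MIP}.
\end{itemize}
Nuclear C*-algebras and injective von Neumann algebras, including $\cB(K)$, have the WEP, and the WEP passes to corners.

\begin{theorem}\label{thm:wep}
There is a Markov semigroup over $\N^3$ on a matrix algebra that has a normal dilation by unital endomorphisms, but has no dilation on any C*-algebra with the WEP. In particular, it has no full dilation, strict or not.
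\end{theorem}

\begin{proof}
Choose $(\alpha_{jl})$ so that the maximal norm of $\sum\alpha_{jl}\,g_j\otimes g_l$ exceeds its minimal norm $\kappa$. Then there are unitaries $u_j,v_l$ on a Hilbert space, with $u_jv_l=v_lu_j$, and unit vectors $\psi,\psi'$ such that $|\sum\alpha_{jl}\ip{\psi'}{u_jv_l\psi}|>\kappa$. Let $n=m+1$, put $x_{jj}=u_j\psi$ and $y_{ll}=v_l^*\psi'$ for $1\le j,l\le m$, and let $\Psi$ be the span of these vectors and $\psi,\psi'$. This datum $D$ satisfies
\begin{equation}\label{eq:violation}
\Big|\sum\alpha_{jl}\ip{y_{ll}}{x_{jj}}\Big|>\kappa.
\end{equation}
By Lemma~\ref{lem:real} it is realized on $C^*(u_1,\dots,u_m)$, so $\widehat T^D$ has a normal dilation by unital endomorphisms.

If $\widehat T^D$ had a dilation on an algebra with the WEP, then $D$ would have a realization $\pi$ on an algebra $A$ with the WEP. Take $a_{ij}$ from (R1) and $V_{kl}\in\pi(A)'$ from Lemma~\ref{lem:real}. Then
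\[
\Big|\sum\alpha_{jl}\ip{y_{ll}}{x_{jj}}\Big|\le\Big\|\sum\alpha_{jl}\,\pi(a_{jj})V_{ll}^*\Big\|\le\Big\|\sum\alpha_{jl}\,a_{jj}\otimes g_l\Big\|_{\max}=\Big\|\sum\alpha_{jl}\,a_{jj}\otimes g_l\Big\|_{\min}\le\kappa.
\]
The second inequality follows by applying \eqref{eq:halmos} to the $V_{ll}^*$, and the last by applying it to the $a_{jj}$. This contradicts \eqref{eq:violation}.
\end{proof}

\subsection{Strong dilations}
Theorem~\ref{thm:main} also produces semigroups with no strong dilation, and by \eqref{eq:small} these are small in norm. We now show that smallness alone guarantees a dilation.

\begin{proposition}\label{prop:weak}
Every CP-semigroup $T$ over $\N^d$ on a unital C*-algebra $B$ with $\sum_{t\ne0}\|T_t\|\le\frac14$ has a strict full dilation.
\end{proposition}

\begin{proof}
For $t\ne0$, let $G_t$ be the GNS correspondence of $T_t$, with a vector $\zeta_t$ such that $\ip{\zeta_t}{b\zeta_t}=T_t(b)$. Let $G=B\oplus\bigoplus_{t\ne0}G_t$, and let $\omega$ be the unit of the first summand. Put $\mathcal E=\ell^2(\N^d)\otimes\bigoplus_{k\ge0}G^{\otimes k}$. The maps
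\[
w_t:\mathcal E\otimes G^{\otimes|t|}\to\mathcal E,\qquad(\delta_s\otimes\eta)\otimes\eta'\mapsto\delta_{s+t}\otimes(\eta\otimes\eta'),
\]
are adjointable isometries with $w_s(w_t\otimes1)=w_{s+t}$. Hence $\theta_t(a)=w_t(a\otimes1)w_t^*$ is a semigroup of strict endomorphisms of the adjointable operators on $\mathcal E$.

Put $\eta_t=\zeta_t\otimes\omega^{\otimes(|t|-1)}$ and $b_0=\big(\frac12-2\sum_{t\ne0}T_t(1)\big)^{1/2}$. Then
\[
\xi=\delta_0\otimes\tfrac1{\sqrt2}1_B+\delta_0\otimes\omega b_0+\sqrt2\sum_{t\ne0}\delta_t\otimes\eta_t
\]
is a unit vector. For $t\ne0$,
\[
w_t^*\xi=\sqrt2\,(\delta_0\otimes1_B)\otimes\eta_t+\sqrt2\sum_{s\ne0}\big(\delta_s\otimes\zeta_{s+t}\otimes\omega^{\otimes(|s|-1)}\big)\otimes\omega^{\otimes|t|}.
\]
Since $\zeta_{s+t}$ and $\zeta_s$ lie in different summands of $G$, it follows that $(\xi^*\otimes1)w_t^*\xi=\eta_t$. Therefore
\[
\xi^*\theta_t(\xi b\xi^*)\xi=\ip{\eta_t}{b\eta_t}=T_t(b),
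\]
and $p=\xi\xi^*$ gives the required dilation.
\end{proof}

\begin{theorem}\label{thm:strong}
There is a CP-semigroup over $\N^3$ on a matrix algebra that has a strict full dilation but no strong dilation.
\end{theorem}

\begin{proof}
Let $n=3$, let $\Psi$ have orthonormal basis $\psi,\psi_1,\psi_2$, and let $D$ be given by $\psi'=\psi$ and
\[
x_{11}=y_{11}=\psi_1,\qquad x_{12}=y_{22}=\psi_2.
\]
By \eqref{eq:small} and Proposition~\ref{prop:weak}, $T^D$ has a strict full dilation.

Suppose that $\pi$ is a realization of $D$. For $k=1,2$, the contraction $\pi(a_{1k})$ sends the unit vector $\psi$ to the unit vector $\psi_k$, so $\pi(a_{1k})^*\psi_k=\psi$. By (R2) with $l=l'=k$,
\[
\ip\psi{\pi(a_{1k}a_{1k}^*)\psi}=\ip{\psi_k}{\pi(a_{1k}a_{1k}^*)\psi_k}=1.
\]
This contradicts $a_{11}a_{11}^*+a_{12}a_{12}^*\le1$. So $D$ has no realization, and by Theorem~\ref{thm:main}, $T^D$ has no strong dilation.
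\end{proof}

\begin{remark}
Adjoining identity maps gives the same examples over $\N^d$ for every $d\ge3$. For $d\le2$, every CP-semigroup on a matrix algebra has a strong normal dilation on some $\cB(K)$ \cite{Bhat98,Solel06}, so no such examples exist. We do not know whether the conclusion of Theorem~\ref{thm:semifinite} can occur for commuting stochastic matrices, or for continuous Markov semigroups over $\mathbb R_+^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ando} T.~And\^o. On a pair of commutative contractions. {\em Acta Sci. Math. (Szeged)}, 24:88--90, 1963.

\bibitem{Bhat96} B.~V.~R. Bhat. An index theory for quantum dynamical semigroups. {\em Trans. Amer. Math. Soc.}, 348:561--583, 1996.

\bibitem{Bhat98} B.~V.~R. Bhat. A generalized intertwining lifting theorem. In {\em Operator algebras and their applications II}, Fields Inst. Commun. 20, pages 1--10. Amer. Math. Soc., 1998.

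\bibitem{BhatSkeide} B.~V.~R. Bhat and M.~Skeide. Tensor product systems of Hilbert modules and dilations of completely positive semigroups. {\em Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 3:519--575, 2000.

\bibitem{Brehmer} S.~Brehmer. \"Uber vertauschbare Kontraktionen des Hilbertschen Raumes. {\em Acta Sci. Math. (Szeged)}, 22:106--111, 1961.

\bibitem{BrownOzawa} N.~P. Brown and N.~Ozawa. {\em C*-algebras and finite-dimensional approximations}. Grad. Stud. Math. 88. Amer. Math. Soc., 2008.

\bibitem{CLP} R.~Cleve, L.~Liu, and V.~I. Paulsen. Perfect embezzlement of entanglement. {\em J. Math. Phys.}, 58:012204, 2017.

\bibitem{vDH} W.~van Dam and P.~Hayden. Universal entanglement transformations without communication. {\em Phys. Rev. A}, 67:060302, 2003.

\bibitem{FackKosaki} T.~Fack and H.~Kosaki. Generalized $s$-numbers of $\tau$-measurable operators. {\em Pacific J. Math.}, 123:269--300, 1986.

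\bibitem{HarrisPaulsen} S.~J. Harris and V.~I. Paulsen. Unitary correlation sets. {\em Integr. Equ. Oper. Theory}, 89:125--149, 2017.

\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383, 2020.

\bibitem{Kirchberg} E.~Kirchberg. On non-semisplit extensions, tensor products and exactness of group C*-algebras. {\em Invent. Math.}, 112:449--489, 1993.

\bibitem{LacaLi} M.~Laca and B.~Li. Amenability and functoriality of right-LCM semigroup C*-algebras. arXiv:2001.04570, 2020.

\bibitem{BLi} B.~Li. Regular dilation and Nica-covariant representation on right LCM semigroups. {\em Integr. Equ. Oper. Theory}, 91(4):36, 2019.

\bibitem{LSWW} L.~van Luijk, A.~Stottmeister, R.~F. Werner, and H.~Wilming. Embezzlement of entanglement, quantum fields, and the classification of von Neumann algebras. arXiv:2401.07299, 2024.

\bibitem{MuhlySolel} P.~S. Muhly and B.~Solel. Quantum Markov processes (correspondences and dilations). {\em Internat. J. Math.}, 13:863--906, 2002.

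\bibitem{Ozawa} N.~Ozawa. About the Connes embedding conjecture: algebraic approaches. {\em Jpn. J. Math.}, 8:147--183, 2013.

\bibitem{Parrott} S.~Parrott. Unitary dilations for commuting contractions. {\em Pacific J. Math.}, 34:481--490, 1970.

\bibitem{Popescu} G.~Popescu. Poisson transforms on some C*-algebras generated by isometries. {\em J. Funct. Anal.}, 161:27--61, 1999.

\bibitem{SS11} O.~M. Shalit and M.~Skeide. Three commuting, unital, completely positive maps that have no minimal dilation. {\em Integr. Equ. Oper. Theory}, 71:55--63, 2011.

\bibitem{SS23} O.~M. Shalit and M.~Skeide. CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond. {\em Dissertationes Math.}, 585:1--233, 2023.

\bibitem{ShalitSolel} O.~M. Shalit and B.~Solel. Subproduct systems. {\em Doc. Math.}, 14:801--868, 2009.

\bibitem{Solel06} B.~Solel. Representations of product systems over semigroups and dilations of commuting CP maps. {\em J. Funct. Anal.}, 235:593--618, 2006.

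\bibitem{Solel08} B.~Solel. Regular dilations of representations of product systems. {\em Math. Proc. R. Ir. Acad.}, 108:89--110, 2008.

\bibitem{SzNagy} B.~Sz.-Nagy. Sur les contractions de l'espace de Hilbert. {\em Acta Sci. Math. (Szeged)}, 15:87--92, 1953.

\end{thebibliography}

\end{document}
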